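# Linear Granger Causality Recovers the Graph of Large Nonlinear Hawkes Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granger causality graphs of spike trains are routinely estimated by fitting a linear Hawkes model, although neurons inhibit each other, saturate and have refractory periods. We prove that in large networks this misspecification does not affect the conclusion. We consider nonlinear Hawkes networks in which each neuron has about $K$ random synapses of size $K^{-1/2}$ and depends on its own recent spikes in an essentially arbitrary way. The autoregressive least squares estimator then approximates the true link functions, convolved with one invertible causal filter per receiving neuron. Thresholding it recovers all but an arbitrarily small fraction of the edges, from a sample that need only be large compared with the number of neurons. The result holds for repeated trials at every coupling strength, and for a single stationary record below a coupling strength that does not depend on the size of the network.

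## 1. Introduction

The mutually exciting point processes of Hawkes (1971) are a standard model for networks of event streams. Eichler, Dahlhaus and Dueck (2017) showed that their Granger causality graph is given by the nonzero link functions. They estimated these functions by a vector autoregression of binned counts. Related least squares methods are due to Hansen, Reynaud-Bouret and Rivoirard (2015), Bacry and Muzy (2016) and Kirchner (2017). Such methods are fast and use only second moments.

Their most prominent application, to neural spike trains, violates the linear model. Eichler et al. point this out for their own data and find that the estimates nevertheless appear meaningful. Lambert et al. (2018) reach a similar conclusion by simulation. What the linear fit actually estimates is unclear. The part of an intensity that the linear model misses is correlated with other neurons, and the regression is free to turn these correlations into spurious edges.

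One remedy is to fit a nonlinear model (Brémaud and Massoulié, 1996; Truccolo et al., 2005). The corresponding statistical theory specifies the form of the nonlinearity and imposes stability conditions on the absolute values of the link functions (Chen et al., 2017; Sulem, Rivoirard and Rousseau, 2024; Duverger and Rousseau, 2026). For linear methods, Zhou et al. (2013) relate Granger causality to coupling strength in integrate-and-fire networks by approximate calculations.

A different line of work expresses the covariances of a nonlinear network through those of a linear one (Trousdale et al., 2012; Shen and Hu, 2025; Wakhloo, 2026; Clark, 2026). Closest to this paper are Wakhloo and Mizera (2026), who obtain such a formula for a wide class of spiking networks and use it to reconstruct connectivity. Their formula suggests our result, as does the inversion formula of Mézard and Sakellariou (2011) for kinetic Ising models. These derivations use cavity and diagrammatic expansions at the level of rigour of theoretical physics, and assume that the network is in an asynchronous state.

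In this paper we give a proof, starting from conditions on the neurons and synapses alone. If $\phi_{ij}$ are the true link functions and $\hat\phi_{ij}$ the linear estimates, then

$$\sum_{j\ne i}\|\hat\phi_{ij}-\chi_i*\phi_{ij}\|^2\quad\text{is arbitrarily small},$$

where the filter $\chi_i$ does not depend on $j$ and is boundedly invertible on the support of the link functions. This is not a linearization. The input of each neuron keeps fluctuations of order one, so the linear model remains wrong in the limit.

The result is a recurrent version of the fact that least squares finds the right direction in a nonlinear regression with Gaussian design (Bussgang, 1952; Brillinger, 1977; Li and Duan, 1989). Here the design is not Gaussian. It is generated by the unknown weights, and the response feeds back into it. We handle this by combining the cavity idea (Mézard, Parisi and Virasoro, 1987) with the two-replica argument of Hall and Li (1993).

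Section 2 introduces the model. Section 3 identifies the best linear predictor, and Section 4 treats estimation and recovery of the graph. Section 5 discusses limitations. The proofs are in the appendix.

## 2. Nonlinear multivariate Hawkes processes

Let $N=(N_1,\dots,N_d)'$ be a simple point process. Write $N_i^t$ for the points of $N_i$ in $[t-1,t)$, shifted to $[-1,0)$. We assume that $N_i$ has conditional intensity

$$\lambda_i(t)=f_i\big(h_i(t),N_i^t\big),\qquad h_i(t)=\sum_{j\ne i}\int\phi_{ij}(t-s)\,N_j(ds),\tag{2.1}$$

where the link functions $\phi_{ij}$ vanish outside $(0,1]$. The measurable rate functions $f_i$ are unknown and may differ between neurons.

**Assumption 2.1.** There are $B\ge1$, $\tau_0\in(0,1]$ and a continuous function $\vartheta>0$, none depending on $d$, such that for all $i$:

1. $0\le f_i\le B$ and $f_i(u,\emptyset)\ge1/B$, and $f_i(u,\cdot)=0$ on histories with a point in $[-\tau_0,0)$;
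2. $f_i$ is twice continuously differentiable in $u$, with $0\le\partial_uf_i\le Bf_i$, $|\partial_u^2f_i|\le Bf_i$ and $\partial_uf_i(u,\emptyset)\ge\vartheta(u)$.

Apart from the absolute refractory period $\tau_0$, the dependence on the neuron's own history is neither weak nor additive nor continuous. An example outside the refractory period is a positive constant plus a logistic function of $u+\zeta_i(N_i^t)$, with any uniformly bounded $\zeta_i$. This allows relative refractoriness, adaptation and bursting.

Fix orthonormal functions $\kappa=(\kappa_1,\dots,\kappa_q)'$ of bounded variation that vanish outside $(0,1]$. They are not known to the statistician.

**Assumption 2.2.** The link functions are

$$\phi_{ij}=W_{ij}'\kappa,\qquad W_{ij}=gK^{-1/2}A_{ij}\,\xi_{ij},\qquad g>0.$$

The $\xi_{ij}$ are i.i.d. bounded vectors with mean zero and identity covariance, whose law does not depend on $d$. The $A_{ij}$ are Bernoulli$(p_{ij})$ variables, independent of each other and of the $\xi_{ij}$, with $p_{ii}=0$. The row sums of $(p_{ij})$ lie in $[K/B,K]$, the column sums are at most $K$, and as $d\to\infty$,

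$$K/\log d\to\infty,\qquad d\,\max_{i,j}p_{ij}/K^2\to0.\tag{2.2}$$

For directed Erdős–Rényi graphs, (2.2) requires only $K\gg\log d$. Taking $p_{ij}\in\{0,1\}$ covers every deterministic graph with such degrees and $K\gg\sqrt d$. Synapses may differ in sign, shape and delay. Since $\sum_j\int|\phi_{ij}|$ is of order $\sqrt K$, the usual contraction condition fails for every $g$.

The weights are drawn once and then held fixed. Expectations and covariances refer to the spike trains given the weights, unless we say otherwise. We construct $N$ by thinning independent marked Poisson processes $\Pi_i$ of rate $B$. A unit interval without points of any $\Pi_i$ erases all memory, so there is a unique stationary version. We consider two designs.

**(S)** One record of the stationary process is observed, and $g\le g_0$. The constant $g_0>0$ depends only on $B$, $\tau_0$, $\kappa$ and the law of $\xi_{ij}$.

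**(T)** Independent trials are observed, each starting from silence at time $-\tau$ for a fixed integer $\tau\ge1$. The gain $g$ is arbitrary.

## 3. Granger causality and linear prediction

The component $N_j$ does not Granger-cause $N_i$ if $\lambda_i$ is a function of the past of the remaining components. For $j\ne i$ this holds exactly when $\phi_{ij}=0$. Indeed, if $\phi_{ij}\neq0$ and all other components have been silent for two time units, a single spike of $N_j$ can change $\lambda_i$, because $f_i(\cdot,\emptyset)$ is strictly increasing. The Granger causality graph therefore has an edge $j\to i$ if and only if $\phi_{ij}\ne0$.

Linear Granger causality is defined by a different object. Fix a bin width $\Delta$ with $1/\Delta\in\mathbb N$ and an integer maximal lag $L$, with $L=\tau$ in design (T). Put $Y_{j,t}=N_j(((t-1)\Delta,t\Delta])$. Consider the best linear predictor of $Y_{i,1}/\Delta$ from a constant and the counts $Y_{j,1-l}$, for $1\le j\le d$ and $1\le l\le L/\Delta$. Let $\phi^{\rm lin}_{ij}$ be the step function that equals the coefficient of $Y_{j,1-l}$ on $[(l-1)\Delta,l\Delta)$ and vanishes beyond $L$.

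Below, $\|\cdot\|$ is the $L^2$ norm over lags in $[0,\infty)$ for design (S), and over $[0,\tau)$ for design (T).

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold, in design (S) or (T). For every $\eta>0$ there is $c_\eta>0$ with the following property. Given $\varepsilon>0$, let $\Delta$ be sufficiently small and, in design (S), let $L$ be sufficiently large. Then for all large $d$ and each $i$, with probability at least $1-\eta$ over the weights, there is a causal filter $\chi_i=\gamma_i\delta_0+b_i$ with $\gamma_i>0$ and $b_i\in L^2[0,\infty)$ such that*

*(i)* $\displaystyle\sum_{j\ne i}\|\phi^{\rm lin}_{ij}-\chi_i*\phi_{ij}\|^2\le\varepsilon$;

*(ii)* $c_\eta\|\phi\|\le\|\chi_i*\phi\|\le\|\phi\|/c_\eta$ *for every $\phi\in L^2$ that vanishes outside $(0,1]$.*

The sum in (i) includes all non-neighbours of $i$. It should be compared with $\sum_j\|\chi_i*\phi_{ij}\|^2$, which is of order one by (ii). So the total weight of all spurious links is negligible relative to that of the true links.

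The theorem also shows how to read a linear fit. The constant $\gamma_i$ is a mean slope of $f_i$, and $b_i$ reflects the neuron's own dynamics. The function $\chi_i*\phi_{ij}$ has the same latency as $\phi_{ij}$, and its jumps are those of $\phi_{ij}$ multiplied by $\gamma_i$. Later lobes may be produced by $b_i$ and need not be synaptic.

## 4. Nonparametric estimation and identification

Let $\hat\phi_{ij}$ be the ordinary least squares estimator of $\phi^{\rm lin}_{ij}$, computed from $n$ consecutive bins in design (S) or from $n$ trials in design (T). In design (S) this is the estimator of Eichler et al. (2017). It uses no information about $f_i$ or $\kappa$.

**Theorem 4.1.** *Under the assumptions of Theorem 3.1, fix $\Delta$ and $L$. If $d\to\infty$ and $n/d\to\infty$, then $\sum_j\|\hat\phi_{ij}-\phi^{\rm lin}_{ij}\|^2\to0$ in probability, uniformly in $i$. Hence Theorem 3.1 also holds with $\hat\phi_{ij}$ in place of $\phi^{\rm lin}_{ij}$, the probability now being over weights and data.*

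The regression has a fixed multiple of $d$ coefficients, so the condition on $n$ is the one familiar from linear models with independent observations.

For $x>0$, let $\hat G_x$ be the graph with an edge $j\to i$ whenever $K\|\hat\phi_{ij}\|^2>x$.

**Corollary 4.2.** *Suppose in addition that $|\xi_{ij}|\ge\xi_0>0$. Let $\eta,\varepsilon>0$ and $0<x\le(c_\eta g\xi_0/2)^2$. For small $\Delta$, large $L$ in design (S), and $n/d\to\infty$, the following holds for all large $d$ and each $i$ with probability at least $1-\eta$: the graph $\hat G_x$ and the Granger causality graph disagree on at most $\varepsilon K$ of the pairs $j\to i$, $j\neq i$.*

*Proof.* If $j\to i$ is an edge, then $\|\chi_i*\phi_{ij}\|\ge2\sqrt{x/K}$ by (ii). Otherwise $\chi_i*\phi_{ij}=0$. Each wrong decision therefore contributes at least $x/K$ to the sum in (i). Apply (i) with $\varepsilon x$ in place of $\varepsilon$. ∎

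## 5. Concluding remarks

In the networks considered here, a linear analysis of second moments finds the Granger causality graph of a nonlinear system without any model for the individual neuron.

Several restrictions remain. All neurons must be recorded. The weights are independent and centred, which excludes networks where all outgoing synapses of a neuron have the same sign. Recovery is almost exact rather than exact, and we give no rate of convergence in $d$. Finally, the stationary result requires $g\le g_0$. This condition enters only through Lemma A.1, so the theorems extend to stationary networks of any gain for which the bound (A.2) can be established.

## Appendix A. Proofs

We give the neuron under study the index $0$. Let $W^{(m)}$ be the matrix of the $m$-th coordinates of the $W_{ij}$. Call the weights *regular* if all in- and out-degrees are at most $2K$ and $\sum_m\|W^{(m)}\|_{\rm op}\le w:=C_0g$.

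Consider a $d\times d$ matrix with independent centred entries bounded by $s_*$, whose row and column sums of variances are at most $s^2$. Its norm is at most $C(s+s_*\sqrt{\log d})$ with probability tending to one (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13). Together with Chernoff's bound, this shows that for a suitable $C_0$ the weights are regular with probability tending to one.

We use three laws:

- $P$, the law of the network;
- $P^c$, the law of the network without neuron $0$;
- $P^T$, the law under which neuron $0$ is kept silent before time $-T$.

In design (T) we take $T=\tau$, so that $P^T=P$, and all functionals depend on times in $[-\tau,1]$ only. Constants $C,c>0$ never depend on $d$. Put $dM_j=dN_j-\lambda_jdt$, and let $S_j=\partial_u\log f_j$ along the trajectory, with $S_j=0$ where $f_j=0$.

A spike train is *admissible* if its gaps exceed $\tau_0$. Let $F$ be a bounded function of the spikes in a bounded window. We say that $F$ has *envelope* $a=(a_k)$ if replacing one train $N_k$ by another admissible train $N_k^+$ changes $F$ by at most $\int a_k\,d|N_k-N_k^+|$. Envelopes are bounded and have bounded support. Write

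$$\|a\|^2=\int|a(t)|^2dt,\qquad\|a\|_\infty=\sup_t|a(t)|,$$

where $|\cdot|$ is the Euclidean norm. The linear statistic $N(a)=\sum_k\int a_k\,dN_k$ has envelope $(|a_k|)$.

For an admissible history up to time $t$, let $V_t$ be the expectation of $F$ when the network is continued from that history. Let $D_k(t)$ be the change in $V_t$ caused by adding a spike of $k$ at $t$, with $D_k(t)=0$ if $k$ is refractory. Conditioning on the next spike shows that, along every admissible trajectory,

$$dV_t=\sum_kD_k(t)\,\big(dN_k(t)-\lambda_k(t)\,dt\big).\tag{A.1}$$

In design (S), regeneration gives $V_t\to EF$ uniformly as $t\to-\infty$. In design (T), $V_{-\tau}=EF$. Hence $\operatorname{Var}F=E\int\Gamma_t\,dt$, where $\Gamma_t=\sum_k\lambda_k(t)D_k(t)^2$.

The proofs of the theorems rest on three lemmas.

**Lemma A.1.** *Let the weights be regular and let $F$ have envelope $a$. Under each of the three laws, and for every history,*

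$$|D(t)|\le C\Big(|a(t)|+\int_t^\infty e^{-c(s-t)}|a(s)|\,ds\Big).\tag{A.2}$$

*Consequently:*

*(i) $\operatorname{Var}F\le C\|a\|^2$, $\ \|F-EF\|_4\le C(\|a\|+\|a\|_\infty)$, and*

$$P(|F-EF|>x)\le2\exp\big\{-cx^2/(\|a\|^2+x\|a\|_\infty)\big\}.$$

*(ii) If $a$ vanishes before $-L$ and $\tilde a$ vanishes after $-L-l$, then $|\operatorname{Cov}(F,N(\tilde a))|\le Ce^{-cl}\|a\|\|\tilde a\|$.*

*(iii) If $a$ vanishes before $-L$ and $T\geq L$, then $|EF-E^TF|\le Ce^{-c(T-L)}\|a\|$. In design (T), also $|EF-E^cF|\le C\|a\|$.*

*Proof.* Fix $t$ and a history, and continue the network $N$ from it. For each non-refractory $k$, construct a shadow train $N_k^+$. It has an additional spike at $t$, and is then thinned from the same $\Pi_k$, with the same input $h_k$ but with its own history.

Let $t_k$ be the end of the first unit interval after $t$ that contains no point of $\Pi_k$. Then $P(t_k>s)\le Ce^{-c(s-t)}$. After $t_k$ the two trains agree, and the bounded process $z_k(s)=\int\kappa(s-u)(N_k^+-N_k)(du)$ vanishes.

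If neuron $j\ne k$ received $N_k^+$ instead of $N_k$, its intensity would be $\lambda_j(1+\rho_{jk})$, where by Assumption 2.1

$$\rho_{jk}(s)=S_jW_{jk}'z_k(s)+O\big(|W_{jk}|^2\,1\{s\le t_k\}\big).$$

Put $\rho_{kk}=0$. The matrix $(|W_{jk}|^2)$ has row and column sums at most $w^2$, and hence norm at most $w^2$. Therefore, for every vector $v$,

$$\sum_j\lambda_j\Big(\sum_k\rho_{jk}v_k\Big)^2\le Cw^2\sum_kv_k^2\,1\{s\le t_k\}.\tag{A.3}$$

Here and in the next displays, $C$ and $c$ do not depend on $g$ as long as $w\le1$.

Let $\Lambda_k$ be the stochastic exponential of $\sum_j\int_t^\cdot\rho_{jk}\,dM_j$, and let $E_k$ be the expectation under the law with density $\Lambda_k$. By Girsanov's theorem, under this law $(N_k^+,N_{-k})$ is the network continued from the history with the additional spike, and $\Pi_k$ is still Poisson. So by (A.1),

$$D_k(t)=E_k\big[F(N_k^+,N_{-k})-F(N)\big]+E\int_t^\infty\Lambda_k\sum_j\lambda_j\rho_{jk}D_j\,ds.\tag{A.4}$$

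The first term is at most $a_k(t)+C\int_t^\infty e^{-c(s-t)}a_k(s)\,ds$ in absolute value.

For the second term, note that $\Lambda_k^2$ is the product of $\exp\int\sum_j\lambda_j\rho_{jk}^2$ and another density that leaves $\Pi_k$ Poisson. Thus (A.3) gives

$$E\big[\Lambda_k(s)^2\,1\{s\le t_k\}\big]\le Ce^{(Cw^2-c)(s-t)}.$$

Now multiply the second term of (A.4) by the $k$-th coordinate $v_k$ of a unit vector and sum over $k$. Use the Cauchy–Schwarz inequality and apply (A.3) to the vector $(v_k\Lambda_k)$. This shows that the Euclidean norm of the vector of second terms is at most

$$Cw\int_t^\infty e^{(Cw^2-c)(s-t)/2}\,(E\Gamma_s)^{1/2}\,ds.\tag{A.5}$$

Since $\Gamma_s\le B|D(s)|^2$, we have obtained a convolution inequality for $|D|$ that is valid for all histories. For fixed $d$, $D$ is bounded and vanishes after the window of $F$, so the inequality can be iterated. In design (S) we choose $g_0$ so small that the kernel in (A.5) has an exponentially decaying resolvent. In design (T) the time interval is bounded and Gronwall's lemma applies for every $g$. This proves (A.2).

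By (A.2), the martingale $V$ has predictable variation at most $v=C\|a\|^2$ and jumps at most $b=C\|a\|_\infty$. Part (i) follows from the inequality $P(|F-EF|>x)\le2e^{-x^2/(2v+2bx)}$ for such martingales (van de Geer, 1995).

For (ii), the covariance is $E\int\sum_k\lambda_kD_k\tilde D_k\,dt$, where $\tilde D$ belongs to $N(\tilde a)$ and vanishes after $-L-l$. Apply Cauchy–Schwarz and (A.2).

For (iii), take the expectation of (A.1) under $P^T$, with $V$, $D$ and $\lambda$ those of $P$. This gives

$$E^TF-EF=-E^T\int_{-\infty}^{-T}\lambda_0D_0\,dt,$$

and (A.2) applies. For $P^c$ in design (T), the integral runs over $[-\tau,1]$. ∎

**Lemma A.2.** *For regular weights, $\operatorname{Var}N(a)\ge c\|a\|^2$ under $P$ and under $P^c$.*

*Proof.* Let $F=N(a)$. Fix $t$, a history and a non-refractory neuron $k$. Let $E^\circ$ refer to the dynamics in which $k$ spikes at $t$ and is then held silent until $t+1$, while the other neurons follow (2.1). Call the resulting trajectory $N^+$, and let $N^-$ be the same trajectory without the spike at $t$.

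That spike is forgotten after time $t+1$, so $V_{t+1}(N^+)-V_{t+1}(N^-)=a_k(t)$. Applying (A.1) to both trajectories gives

$$a_k(t)=D_k(t)-E^\circ\!\int(\lambda_kD_k)(N^+)\,ds+E^\circ\!\int(\lambda_kD_k)(N^-)\,ds-E^\circ\!\int\sum_j(\lambda_j\rho_{jk}D_j)(N^-)\,ds.$$

The integrals run over $(t,t+1]$, and $\rho_{jk}$ and $\Lambda_k$ are now formed with $z_k(s)=\kappa(s-t)$.

The law of $N^-$ has density at most $e^B\Lambda_k$ relative to the network continued from the given history. By Cauchy–Schwarz and (A.3), the squares of the last two terms, summed over $k$, are at most $C$ times the conditional expectation of $\int_t^{t+1}\Gamma_s\,ds$. The law of $N^+$ has density at most $e^B$ relative to the network continued after a spike of $k$ at $t$.

Square the identity, multiply by $\lambda_k(t)$, sum over $k$, take expectations and integrate over $t$. The term with $N^+$ contributes at most

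$$C\sum_kE\int N_k([s-1,s))\,\lambda_k(s)D_k(s)^2\,ds\le C\operatorname{Var}F.$$

The other three terms also contribute at most $C\operatorname{Var}F$. The left side is at least $c\|a\|^2$, because $E\lambda_k(t)\ge e^{-B}/B$. ∎

For the third lemma we need more notation. For a function $e$ of the lag, put

$$N_j[e]=\int_{s\le0}e(-s)\,N_j(ds),\qquad U[e]=\sum_jW_{0j}'N_j[e],$$

where $e$ is $\mathbb R^q$-valued in the second expression. Thus $h_0(0)=U[\kappa]$.

Fix $T$, $\Delta$ and finitely many bounded functions $e_l$ on $[0,T+1]$, and put $Z=(U[e_l])_l$. Let $Z^*$ be Gaussian with mean $E^cZ$ and covariance matrix

$$Q_{lm}=\frac{g^2}{K}\sum_jp_{0j}\operatorname{tr}\operatorname{Cov}^c\big(N_j[e_l],N_j[e_m]\big).$$

Let $X$ be the vector of counts of the neurons $j\ne0$ in the bins of $(-T-1,0]$, centred under $P^c$.

For an admissible train $\sigma$ on $I=(-T,0]$, put $z_\sigma(s)=\int\kappa(s-u)\,\sigma(du)$. Let $\Lambda_\sigma$ be the density, relative to $P^c$, of the other neurons up to time $0$ when neuron $0$ emits $\sigma$. Finally, under $P^c$, put

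$$H(\beta)=\sum_j\int_IS_jW_{j0}'\beta(s)\,dM_j(s).$$

**Lemma A.3.** *Let $\Psi$ be twice continuously differentiable, with $\Psi$ and its first two derivatives bounded by $C(1+|z|)^2$. As $d\to\infty$,*

$$E^c[\Psi(Z)\Lambda_\sigma]-E\Psi(Z^*)\to0,$$

$$\Big|E^c[X\Psi(Z)\Lambda_\sigma]-E^c[XZ']\,E\nabla\Psi(Z^*)-E^c[XH(z_\sigma)]\,E\Psi(Z^*)\Big|\to0.$$

*The convergence is in $L^1$ with respect to the incoming and outgoing weights of neuron $0$. It is uniform in $\sigma$, in $\Psi$ and in the remaining weights, provided these are regular.*

*Proof.* Constants may depend on $T$, $\Delta$ and the $e_l$. "Jointly" refers to the product of $P^c$ and the law of the weights of neuron $0$. By Lemma A.1, $\operatorname{Cov}^cX$ has bounded norm, so that

$$|E^c[XF]|\le C\,(E^c|F|^2)^{1/2}\quad\text{for every }F.\tag{A.6}$$

Errors that vanish jointly in $L^2$ can therefore be ignored.

We first take $\Psi(z)=e^{\mathrm i\theta'z}$ and let constants depend on $\theta$. Let $\iota$ run over the pairs $(0,j)$ and $(j,0)$, and put $\omega_\iota=A_\iota\xi_\iota$ and

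$$\zeta_{0j}=\frac{\mathrm ig}{\sqrt K}\sum_l\theta_l\big(N_j[e_l]-E^cN_j[e_l]\big),\qquad\zeta_{j0}=\frac g{\sqrt K}\int_IS_jz_\sigma\,dM_j.$$

The $\zeta_\iota$ are centred, bounded by $CK^{-1/2}$, and independent of the $\omega_\iota$. Moreover,

$$\sum_\iota\omega_\iota'\zeta_\iota=\mathrm i\theta'(Z-E^cZ)+H(z_\sigma).$$

Let $m_\iota(\zeta)=E_\omega e^{\omega_\iota'\zeta}=1+p_\iota\big(\zeta'\zeta/2+O(|\zeta|^3)\big)$, and define

$$\mathcal E=\prod_\iota(1+u_\iota),\qquad u_\iota=e^{\omega_\iota'\zeta_\iota}/m_\iota(\zeta_\iota)-1.$$

*Step 1: reduction to $\mathcal E$.* By Lemma A.1, $\sum_jp_{0j}|\zeta_{0j}|^2$ has variance $O(1/K)$, and its mean is $\theta'Q\theta$. Hence $\prod_jm_{0j}(\zeta_{0j})-e^{-\theta'Q\theta/2}\to0$ in probability, and the product is bounded above and below in modulus.

For the outgoing weights, expand the likelihood ratio. Up to terms of joint $L^2$ norm $O(K^{-1/2})$,

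$$\begin{aligned}\log\Lambda_\sigma&\approx H(z_\sigma)-\frac12\sum_j\int_IS_j^2(W_{j0}'z_\sigma)^2\,dN_j\\&\approx H(z_\sigma)-\frac{g^2}{2K}\sum_jp_{j0}\int_IS_j^2|z_\sigma|^2\,dN_j\\&\approx H(z_\sigma)-\frac12\sum_jp_{j0}|\zeta_{j0}|^2\;\approx\;\sum_j\log(1+u_{j0}).\end{aligned}$$

The second approximation averages independent terms over the weights. The third holds because the integral defining $\zeta_{j0}$ is a martingale, so $|\zeta_{j0}|^2$ differs from its quadratic variation by a martingale of size $O(1/K)$. These martingales are orthogonal for different $j$.

For every $r\geq1$ we have $E^c\Lambda_\sigma^r\le\exp(C_r\sum_jA_{j0}/K)$. Thus $\Lambda_\sigma$ has bounded joint moments of all orders. By independence, so has $\prod_j(1+u_{j0})$. It follows that, jointly in $L^2$,

$$e^{\mathrm i\theta'(Z-E^cZ)}\Lambda_\sigma=e^{-\theta'Q\theta/2}\,\mathcal E+o(1).$$

*Step 2: two replicas.* Write $\mathcal E=1+\sum_\iota u_\iota+R$. By independence, $\sum_\iota u_\iota$ differs from $\sum_\iota\omega_\iota'\zeta_\iota$ by $O(K^{-1/2})$ jointly in $L^2$. The remainder $R$ is not small, but we show that it is nearly uncorrelated with all of $X$.

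Let a tilde denote an independent copy of the spike trains. Then

$$E_\omega\big|E^c[XR]\big|^2=E\big[X'\tilde X\,\Theta\big],\qquad\Theta=\prod_\iota(1+c_\iota)-1-\sum_\iota c_\iota,\tag{A.7}$$

where

$$c_\iota=E_\omega\big[u_\iota\overline{\tilde u_\iota}\big]=p_\iota\big(\zeta_\iota'\overline{\tilde\zeta_\iota}+G_\iota(\zeta_\iota,\overline{\tilde\zeta_\iota})\big).$$

The analytic functions $G_\iota$ vanish to third order at the origin. On the relevant range, $|G_\iota|\le CK^{-3/2}$ and $|\nabla G_\iota|\le C/K$.

Put $J=\sum_\iota c_\iota$ and $v^2=\max p_\iota/K\le1/K$. Then $J$ is bounded, $|EJ|\le CK^{-1/2}$ and $\sum_\iota|c_\iota|^2\le Cv^2$. We claim that

$$\|J-EJ\|_4\le Cv.\tag{A.8}$$

Given the copy, $\sum_jp_{0j}\zeta_{0j}'\overline{\tilde\zeta_{0j}}$ is a centred linear statistic with envelope $Cp_{0j}/K$, and Lemma A.1 applies. Likewise, $\sum_jp_{j0}\zeta_{j0}'\tilde\zeta_{j0}$ is a martingale with predictable variation at most $Cv^2$ and jumps at most $Cv$.

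It remains to treat $\sum_\iota p_\iota G_\iota$. Changing one spike of neuron $k$ changes $\zeta_{j0}$ by at most $CK^{-1/2}(1\{j=k\}+|W_{jk}|)$, since $S_j$ and $S_j\lambda_j$ are Lipschitz in the input. So in either copy this sum has the envelope

$$a_k=CK^{-3/2}\Big(p_{0k}+p_{k0}+\sum_jp_{j0}|W_{jk}|\Big)$$

on $[-T-1,0]$. By the degree bound, the matrix $(|W_{jk}|)$ has norm at most $C\sqrt K$. Hence $|a|\le Cv$. Applying Lemma A.1 to one copy after the other proves (A.8).

Since $\Theta=e^J-1-J+O(v^2)$, it follows that $\Theta$ is within $C(K^{-1/2}v+v^2)$ in $L^2$ of a constant of size $O(1/K)$. Also $E[X'\tilde X]=0$ and $E(X'\tilde X)^2=\operatorname{tr}\big[(\operatorname{Cov}^cX)^2\big]\le Cd$. Therefore (A.7) is at most

$$C\sqrt d\,K^{-1/2}v=C\,(d\max p_\iota)^{1/2}/K,$$

which tends to zero by (2.2). In the same way $E_\omega|E^cR|^2=E\Theta\to0$. This proves both assertions for $\Psi(z)=e^{\mathrm i\theta'z}$.

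*Step 3: general $\Psi$.* Given $\varepsilon>0$, a smooth cutoff followed by Gaussian smoothing yields $\Psi_\varepsilon$ with

$$|\Psi-\Psi_\varepsilon|+|\nabla\Psi-\nabla\Psi_\varepsilon|\le\varepsilon(1+|z|)^3.$$

Its Fourier transform is bounded by a Gaussian function that does not depend on $\Psi$. For each $\theta$ the errors above are at most $C(1+|\theta|)$ in $L^1$, with $C$ free of $\theta$. Dominated convergence thus gives the assertions for $\Psi_\varepsilon$. The variables $Z$ and $Z^*$ have bounded joint moments of all orders, so by (A.6) replacing $\Psi$ by $\Psi_\varepsilon$ costs $O(\varepsilon)$. ∎

**Proof of Theorem 3.1.** Constants may now depend on $\eta$, but not on $\varepsilon$, $\Delta$, $L$ or $T$ unless we say so. In design (T), all functions of the lag are cut off at $\tau$. We work on the event that the weights are regular and $\sum_jW_{0j}W_{0j}'\ge c\,\mathrm{Id}$, whose probability tends to one. On this event, Lemma A.2 gives

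$$\operatorname{Var}\big(N_0[k]+U[e]\big)\ge c\big(\|k\|^2+\|e\|^2\big),\qquad\operatorname{Var}^cU[e]\ge c\|e\|^2.\tag{A.9}$$

A *step function* is one that is constant on the bins, and $\mathcal P$ is the orthogonal projection onto step functions.

*Step 1: the response.* Let $Y=Y_{0,1}/\Delta$, and let $\mathcal F_0$ be the history up to time $0$. Let $\psi$ be the average over $t\in(0,\Delta]$ of $f_0(h_0(0),N_0^t)$, with the spikes after time $0$ deleted from $N_0^t$. Then

$$\|E[Y|\mathcal F_0]-\psi\|_2\le C\Delta+\frac C\Delta\int_0^\Delta\|h_0(t)-h_0(0)\|_2\,dt.$$

Since $\kappa$ has bounded variation, $h_0(t)-h_0(0)$ has variance at most $C\Delta$ by Lemma A.1. Its mean is zero in design (S). In design (T), its mean is within $C\sqrt\Delta$ of its mean under $P^c$, and the latter has second moment at most $C\Delta$ over the weights of neuron $0$. By Markov's inequality, with probability at least $1-\eta/4$,

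$$\|E[Y|\mathcal F_0]-\psi\|_2\le C\sqrt\Delta.\tag{A.10}$$

*Step 2: regression on the neuron's own spikes and input.* For an integer $l\ge1$, let $r_l=\psi-N_0[k]-U[e]$ have minimal variance among step functions $k,e$ supported on lags below $l$. By (A.9), $\|k\|+\|e\|\le C$. So $r_l$ has an envelope of norm at most $C$ supported in $[-l,0]$. We will show that a suitable $r_l$ is nearly uncorrelated with the whole past of the network.

In design (S), choose an integer $l_0$ with $e^{-cl_0}\le\varepsilon$, and put $L_*=1+l_0\lceil B^2/\varepsilon^2\rceil$. The variances of the $r_l$ decrease in $l$ and are at most $B^2$. Hence there is $l\le L_*-l_0$ with $\operatorname{Var}(r_l-r_{l+l_0})\le\varepsilon^2$. Fix such an $l$ and write

$$r=r_l=\psi-N_0[k_*]-U[e_*].$$

Use the orthogonality of $r_{l+l_0}$ for lags below $l+l_0$, and Lemma A.1(ii) for larger lags. This gives, for all step functions $k,e$,

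$$\big|\operatorname{Cov}(r,N_0[k]+U[e])\big|\le C\varepsilon\,(\|k\|+\|e\|).\tag{A.11}$$

Next choose an integer $T>L_*$, depending on $\varepsilon$ and $\Delta$ only, such that for all step functions $a$ supported in the past,

$$\big|\operatorname{Cov}(r,N(a))-\operatorname{Cov}^T(r,N(a))\big|\le C\varepsilon\|a\|.\tag{A.12}$$

To see that this is possible, note that Lemma A.1(ii) covers lags beyond $L_*$. For the other lags, take $\|a\|=1$ and $F=r\pm N(a)$. The fourth moment of $F-EF$ under $P$ and $P^T$ is bounded in terms of $\Delta$. Apply Lemma A.1(iii) to $F$ and to $\min\{(F-EF)^2,x^2\}$, taking first $x$ and then $T$ large. Polarization gives (A.12). In particular, (A.11) also holds under $P^T$.

In design (T), take $L_*=T=\tau$ and $r=r_\tau$. Then (A.11) and (A.12) are immediate.

*Step 3: removing neuron $0$.* Let $\pi$ be the unit rate Poisson law on $I$. Under $P^T$, the train $\sigma$ of neuron $0$ on $I$ and the other trains have density $\ell(\sigma|h_0)\Lambda_\sigma$ relative to $\pi\otimes P^c$, where

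$$\ell(\sigma|h)=e^T\prod_{t\in\sigma}f_0(h(t),\sigma^t)\,\exp\Big(-\int_If_0(h(t),\sigma^t)\,dt\Big).$$

Divide $I$ into cells of length $\mu$, and let $h^\mu$ be the function of cell averages of $h_0$. The joint second moment of $h_0(t)-h^\mu(t)$ is $O(\mu)$. For fixed $T$, the function $\ell$ is bounded and Lipschitz in $h$ for the $L^1$ norm of the measure $dt+\sigma(dt)$. By (A.6) we may therefore replace $h_0$ by $h^\mu$ in $\ell$. From now on, $o(1)$ denotes a term that vanishes in probability when first $d\to\infty$ and then $\mu\to0$.

Let $Z$ consist of the cell averages, of $h_0(0)$, and of the $U[e]$ for a basis of the step functions with lags below $L_*$. Then $r$ is a function of $(\sigma,Z)$. Let $P^*$ be the law under which $Z$ is replaced by $Z^*$ and $\sigma$ has conditional density $\ell(\sigma|h^\mu)$. Put $\bar r=r-E^*r$.

The variable $\bar r$ is a linear combination of finitely many functions of $(\sigma,Z)$ that do not depend on the weights. Its coefficients are bounded in probability. We can thus apply Lemma A.3 to these functions and their pairwise products, multiplied by $\ell$, and integrate over $\sigma$. The first assertion of the lemma gives $E^T\bar r=o(1)$ and $E^*\bar r^2\le C+o(1)$. It also gives

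$$\beta(s):=E^*[\bar r\,z_\sigma(s)]=\operatorname{Cov}^T(r,z_\sigma(s))+o(1)\quad\text{in }L^2(I).\tag{A.13}$$

The second assertion gives, uniformly over step functions $a$ with $a_0=0$ and lags below $T+1$,

$$\operatorname{Cov}^T(r,N(a))=\operatorname{Cov}^c\big(U[\alpha]+H(\beta),\,N(a)\big)+o(1)\|a\|,\tag{A.14}$$

where $U[\alpha]=Z'E^*[\nabla\bar r+\bar r\,\nabla\log\ell]$.

The derivative of $\log\ell$ with respect to a cell average is the integral of $S_0\,dM_0$ over that cell. Hence

$$\alpha=\gamma\kappa+b*\kappa-e_*,\qquad\gamma=E^*\partial_u\psi,\qquad b(u)=\frac1\mu E^*\Big[\bar r\int_{\text{cell of }-u}S_0\,dM_0\Big],\tag{A.15}$$

with $b=0$ beyond lag $T$. Since $M_0$ is a martingale given $Z^*$,

$$\|b\|^2=E^*\Big[\bar r\int_Ib(-t)S_0\,dM_0\Big]\le C\|b\|\,(E^*\bar r^2)^{1/2}.$$

Now fix $\mu$ so small that, for all large $d$, the terms $o(1)$ are at most $\min(\varepsilon,1)$ with probability at least $1-\eta/4$. On this event $\|b\|\le C$. Put $\delta=\varepsilon+\sqrt\Delta$.

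*Step 4: both $\alpha$ and $\beta$ are small.* Let $y$ have unit norm in $L^2(I;\mathbb R^q)$. Then $\int_Iy'z_\sigma\,ds=N_0[k]$, where $k$ is a convolution of $y$ with $\kappa$. It satisfies $\|k\|\le C$ and $\|k-\mathcal Pk\|\le C\Delta$. So (A.11)–(A.13) give $\|\beta\|\le C\delta$. Consequently $\operatorname{Var}^cH(\beta)\le C\delta^2$.

By (A.15), $\|\alpha-\mathcal P\alpha\|\le C\sqrt\Delta$. Because (A.14) is uniform in $a$, we may choose $N(a)=U[\mathcal P\alpha]$ in it. The left side is then at most $C\varepsilon\|\mathcal P\alpha\|$ by (A.11) and (A.12). With (A.9),

$$c\|\mathcal P\alpha\|^2\le\operatorname{Var}^cU[\mathcal P\alpha]\le C\delta\|\mathcal P\alpha\|.$$

Thus $\|\alpha\|\le C\delta$.

Insert the bounds on $\alpha$ and $\beta$ into (A.14) and use (A.12). The component $a_0$ is covered by (A.11), and lags beyond $T+1$ by Lemma A.1(ii). We obtain, for every step function $a$ supported in the past,

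$$|\operatorname{Cov}(r,N(a))|\le C\delta\|a\|.\tag{A.16}$$

*Step 5: conclusion.* Let $L\ge L_*$. Define $a$ by

$$N(a)=\sum_jN_j[\phi^{\rm lin}_{0j}]-N_0[k_*]-U[e_*].$$

The normal equations for $\phi^{\rm lin}$ give

$$\operatorname{Var}N(a)=\operatorname{Cov}\big(E[Y|\mathcal F_0]-\psi+r,\;N(a)\big).$$

By Lemma A.2, (A.10) and (A.16), it follows that $\|a\|\le C\delta$. Put $\chi_0=\gamma\delta_0+b$. By (A.15), $W_{0j}'e_*=\chi_0*\phi_{0j}-W_{0j}'\alpha$. Therefore

$$\sum_{j\ne0}\|\phi^{\rm lin}_{0j}-\chi_0*\phi_{0j}\|^2\le C\delta^2.$$

This is assertion (i), after renaming $\varepsilon$.

For (ii), the mean $E^ch_0(0)$ has bounded second moment over the weights. So with probability at least $1-\eta/4$, the Gaussian variable $h_0(0)$ has bounded mean and variance under $P^*$. Given $Z^*$, neuron $0$ is silent on $[-1,0]$ with probability at least $e^{-B}$. Hence

$$B^2\ge\gamma\ge e^{-B}E^*\vartheta(h_0(0))\ge c.$$

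The upper bound in (ii) follows from Young's inequality. For the lower bound, take $x=2C^2/c^2$, where $\|b\|\le C$ and $\gamma\ge c$. Then

$$\int_0^\infty e^{-xu}|b(u)|\,du\le\|b\|/\sqrt{2x}\le\gamma/2.$$

Young's inequality on $(0,1]$ with the weight $e^{-xu}$ yields $\|\chi_0*\phi\|\ge\gamma e^{-x}\|\phi\|/2$. These constants depend on $\eta$ but not on $\varepsilon$, $\Delta$ or $L$. ∎

**Proof of Theorem 4.1.** Fix regular weights. Constants may depend on $\Delta$ and $L$. Let $X_t$ consist of the constant $1$ and the centred regressors of observation $t$, so that its dimension is at most $Cd$. Put $\hat\Sigma=n^{-1}\sum_tX_tX_t'$. In design (T), we apply Lemma A.1 to each trial and concatenate the martingales.

For a unit vector $v$, Lemmas A.1 and A.2 give $E(v'X_t)^2\ge c$ and $E(v'X_t)^4\le C$. Hence $c\le E|v'X_t|\le C$. The seminorm $F_v=\sum_t|v'X_t|$ has an envelope with $\|a\|^2\le Cn$ and $\|a\|_\infty\le C$. By Lemma A.1(i), for $0<x\le1$,

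$$P(|F_v-EF_v|>xn)\le2e^{-cx^2n}.$$

Take a union bound over a sufficiently fine net of the unit sphere, which has $e^{Cd}$ points. Since $n/d\to\infty$, with probability tending to one we have $F_v\ge cn$ for all unit vectors $v$. By Jensen's inequality, the smallest eigenvalue of $\hat\Sigma$ is then at least $c^2$.

The estimation error is $\hat\Sigma^{-1}n^{-1}\sum_tR_tX_t$, where $R_t$ is the residual of the best linear predictor. By Lemma A.2 that predictor has coefficients of bounded norm. So $R_t$ has a bounded envelope on a window of bounded length, and $ER_t^4\le C$.

Let $R_t^x$ be $R_t$ truncated at $\pm x$, so that $\|R_t-R_t^x\|_2\le C/x$. By Lemma A.1, each coordinate of $n^{-1}\sum_tR_t^xX_t$ has variance at most $C_x/n$. Since $E[R_tX_t]=0$, the mean of this vector has norm at most $C/x$.

Finally, least squares is an orthogonal projection. So the part $R_t-R_t^x$ contributes at most

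$$C\Big(n^{-1}\sum_t(R_t-R_t^x)^2\Big)^{1/2}=O_P(1/x)$$

to the error. In total the error is $O_P\big(\sqrt{C_xd/n}+1/x\big)$. Let $n/d\to\infty$ and then $x\to\infty$. ∎
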